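\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\Teich}{\operatorname{Teich}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\CC}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Hp}{{\mathbb H}^2}
\newcommand{\Hs}{{\mathbb H}^3}
\def\eproof{$\Box$ \medskip}

\begin{document}

\title{Sharp Growth of Bending under a Schwarzian Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bridgeman and Tee bounded the bending norm $\|\beta_f\|_L$ of a univalent map in terms of $k=\|Sf\|_\infty$, provided that $k\le\frac12\sech(L)$. We lower their bound wherever it applies, and we give bounds for all locally univalent maps with no restriction on $k$ or $L$. For $k<1/2$ we prove
$$\|\beta_f\|_L\le \pi\left(\sqrt{1+2k}-1\right)+\frac{2kL}{(1-k)\sqrt{1+2k}},$$
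with a similar bound for the complementary domain. The constant term is optimal, and the coefficient of $L$ is within a factor $\sqrt2$ of optimal. We also show that the largest possible value of $\|\beta_f\|_L$ tends to $\pi(\sqrt{1+2k}-1)$ as $L\to0$, for every $k$, and is asymptotic to $\frac L2e^{\pi\sqrt{k/2}}$ as $k\to\infty$, for every $L$.
\end{abstract}

\maketitle

\section{Introduction}

Up to M\"obius transformations, a locally univalent map $f:\Delta\to\hat\CC$ can be recovered either from its Schwarzian derivative $Sf$ or from Thurston's bending lamination $\beta_f$. The size of the first is measured by the hyperbolic sup norm $\|Sf\|_\infty$. The size of the second is measured by $\|\beta_f\|_L$, the most bending that a geodesic arc of length $L$ can cross.

Bridgeman and Tee \cite{BT} gave an explicit inequality between the two norms. They trap the convex hull of $\partial f(\Delta)$ between two Epstein surfaces and show that a thin hull cannot be bent much. Their estimate has since been applied to entropy and to proper affine actions by Bridgeman, Canary and Sambarino \cite{BCS}, and to our knowledge it has not been improved. It requires $\|Sf\|_\infty$ to be exponentially small in $L$, and for small norm it behaves like $4e^L\|Sf\|_\infty$.

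In this paper we find the correct growth in both variables. For small norm we replace $4e^L$ by $\pi+2L$, where $\pi$ cannot be lowered and $2$ cannot be lowered past $\pi/2$. For large norm we show that the maximal bending is exponential in $\sqrt{\|Sf\|_\infty}$, and we compute both the exponent and the leading coefficient.

When $\|Sf\|_\infty<1/2$ we use the Epstein foliation, as in \cite{BT}. The new quantity we study is the angle between a support plane and this foliation, which we call the \emph{tilt}. The maximum principle gives a sharp bound on tilt. Along an arc, the bending equals the change in one component of the tilt, up to an error proportional to length. For larger norms the foliation is not available. There we combine Anderson's estimate for the Thurston metric \cite{And} with a length--area argument. Extremal length methods on closed grafted surfaces appear in \cite{Tan,DW}.

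\section{Results}

For $f:\Delta\to\hat\CC$ locally univalent, set $\|Sf(z)\|=\frac14(1-|z|^2)^2|Sf(z)|$ and $\|Sf\|_\infty=\sup_z\|Sf(z)\|$. If $\|Sf\|_\infty<1/2$, then $f$ is univalent and its image is a Jordan domain \cite{Neh,AW}. Following \cite{EMM,BCY}, we write $\|\beta\|_L$ for the supremum of the $\beta$-measures of open transverse geodesic arcs of length less than $L$.

Bridgeman, Canary and Yarmola \cite{BCY} showed that univalent maps satisfy $\|\beta_f\|_L\le2\cos^{-1}(-\sinh(L/2))$ for $L\le2\sinh^{-1}(1)$. The theorem we improve is the following.

\begin{theorem}[Bridgeman--Tee, \cite{BT}]
Suppose that $k=\|Sf\|_\infty\le\frac12\sech(L)$, and let $g$ uniformize the complement of $\overline{f(\Delta)}$. Then $\|\beta_f\|_L$ and $\|\beta_g\|_L$ are at most
$$B_L(k)=\begin{cases}
2\tan^{-1}\left(\dfrac{2e^Lk}{\sqrt{1-4k^2}}\right)& k\le\dfrac1{2\sqrt{1+e^{2L}}},\\[2ex]
\cos^{-1}\left(1-8k^2-4k\sqrt{1-4k^2}\sinh L\right)&\text{otherwise.}
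\end{cases}$$
\end{theorem}

Our main result has no hypothesis linking $k$ and $L$.

\begin{theorem}\label{main}
Let $f:\Delta\to\hat\CC$ be locally univalent with $\|Sf\|_\infty\le k<\infty$, and let $L>0$. If $k<1/2$ and $g$ uniformizes the complement of $\overline{f(\Delta)}$, then
\begin{align}
\|\beta_f\|_L&\le\pi\left(\sqrt{1+2k}-1\right)+\frac{2kL}{(1-k)\sqrt{1+2k}},\label{top}\\
\|\beta_g\|_L&\le\pi\left(1-\sqrt{1-2k}\right)+\frac{2kL}{\sqrt{1-4k^2}}.\label{bottom}
\end{align}
For arbitrary $k$,
\begin{equation}\label{all}
\|\beta_f\|_L\le\sinh(L/2)\,e^{\frac\pi2\sqrt{1+2k}}+3\left(\tfrac\pi2\sqrt{1+2k}+2\right)^2.
\end{equation}
\end{theorem}

To describe how sharp this is, define
$$E_L(k)=\sup\{\|\beta_f\|_L\ |\ \|Sf\|_\infty\le k\},\qquad b(k)=\cos\left(\tfrac\pi2\sqrt{1-2k}\right).$$
For $k>1/2$ this means $b(k)=\cosh(\frac\pi2\sqrt{2k-1})$.

\begin{theorem}\label{sharp}
For all $k,L>0$,
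$$E_L(k)\ge\max\left\{\pi\left(\sqrt{1+2k}-1\right),\ b(k)L\right\}.$$
Furthermore:
\begin{enumerate}
\item[(a)] If $k<1/2$, then $E_L(k)\le\pi(\sqrt{1+2k}-1)+\sqrt2\,b(k)L$.
\item[(b)] For each $k$, $\lim_{L\to0}E_L(k)=\pi(\sqrt{1+2k}-1)$.
\item[(c)] For each $L$, $\lim_{k\to\infty}E_L(k)/(b(k)L)=1$. Equivalently, $E_L(k)\sim\frac L2e^{\pi\sqrt{k/2}}$.
\item[(d)] There is a universal constant $C$ with $E_L(k)\le C\,b(k)L$ for all $k>0$ and $L\ge1$.
\end{enumerate}
\end{theorem}

For quasifuchsian manifolds we obtain the following. The corresponding result in \cite{BT} assumes $d_T(X,Y)\le\frac13\sech(L)$.

\begin{corollary}\label{teich}
Let $X,Y\in\Teich(S)$ and suppose that $\delta=\tanh d_T(X,Y)<1/3$. Then for every $L>0$, each bending lamination $\beta$ of the quasifuchsian manifold $Q(X,\overline Y)$ satisfies
$$\|\beta\|_L\le\pi\left(\sqrt{1+3\delta}-1\right)+\frac{6\delta L}{(2-3\delta)\sqrt{1+3\delta}}.$$
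\end{corollary}

\medskip\noindent{\bf Comparison with $B_L$:} Let $0<k\le\frac12\sech(L)$. The bound \eqref{top} is always strictly less than $B_L(k)$. So is \eqref{bottom} when $k\le1/\sqrt8$. For the remaining values of $k$, Lemma \ref{short} gives a bound for $\beta_g$ strictly less than $B_L(k)$. These claims are proved in Section \ref{compare}. For $L=1$ the rounded values are as follows.
$$\begin{array}{l|cccc}
k&0.1&0.2&0.3&0.49\\ \hline
B_1(k)&1.01&1.75&2.58&\text{undefined}\\
\text{upper bound \eqref{top}}&0.50&1.00&1.51&2.64\\
\text{lower bound for }E_1(k)&0.30&0.58&0.83&1.28
\end{array}$$

\medskip\noindent{\bf Limitations:} We do not determine $E_L(k)$ exactly. The coefficient of $L$ in \eqref{bottom} degenerates as $k\to1/2$. The additive term in \eqref{all} is crude, and for univalent maps the bound of \cite{BCY} is smaller than \eqref{all}.

\section{Background}

Throughout, $\Lambda=\sqrt{1+2k}$. When $k<1/2$ we also put
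$$\lambda=\sqrt{1-2k},\qquad r=\log(\Lambda/\lambda),$$
so that $\tanh r=2k$ and $\sinh r=2k/\sqrt{1-4k^2}$.

\subsection{Pleated planes and the Thurston metric}

References for this material are \cite{EM,KT,KP}. A \emph{maximal disk} for $f$ is a maximal domain in $\Delta$ that $f$ maps injectively onto a round disk. Inside each maximal disk, take the convex hull of its ideal points. These hulls are the \emph{strata}, and they partition $\Delta$. The images of the maximal disks bound the support planes of a locally convex pleated plane $\Hp\to\Hs$, which is bent along $\beta_f$. There is a collapsing map $\kappa:\Delta\to\Hp$ that takes each stratum isometrically, for the hyperbolic metric of its disk, to a leaf or a flat piece of $\beta_f$.

The \emph{Thurston metric} is the infimum of the hyperbolic metrics of the maximal disks. For a finite lamination it is obtained from $\Hp$ by replacing each leaf with a Euclidean strip whose width is the weight of the leaf. In general it has two standard properties:
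\begin{itemize}
\item The map $\kappa$ is $1$-Lipschitz.
\item The length of a path is at least the total bending between the strata containing its endpoints.
\end{itemize}

\begin{theorem}[{Anderson \cite{And}, see \cite[Theorem 2.1]{BBB}}]\label{anderson}
If $f$ is locally univalent and $\|Sf\|_\infty\le k$, then the length element of the Thurston metric is at most $\Lambda$ times that of the hyperbolic metric on $\Delta$.
\end{theorem}

For an arbitrary $f$, the pleated surface may be defined only on a convex subset of $\Hp$, with infinite bending at its boundary. Our proof of \eqref{all} bounds every finite portion of the bending on an arc. It therefore also shows that this does not happen when $\|Sf\|_\infty<\infty$.

\subsection{Lunes and Epstein surfaces}

For a hyperbolic domain $U\subset\CC$, write its hyperbolic metric as $|dw|/\sigma_U$. Then $\sigma_U$ increases with $U$, and $\nabla^2\log\sigma_U=-\sigma_U^{-2}$.

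For $0<c<2$ let $A_c(z)=c^{-1}\tanh(c\tanh^{-1}z)$. Then $\|SA_c\|_\infty=|1-c^2|/2$. The image $W_c$ of $A_c$ is the lune containing $0$ that is symmetric about $\R$ and has vertices $\pm1/c$ and angle $\pi c$. For $w\in W_c\cap\R$ we have $\sigma_{W_c}(w)=\frac12(1-c^2w^2)$.

\begin{theorem}[Chuaqui--Osgood, \cite{CO}]
If $f(z)=z+O(z^3)$ and $\|Sf\|_\infty\le k<1/2$, then $f$ has no poles and
$$A_\Lambda(|z|)\le|f(z)|\le A_\lambda(|z|),\qquad A_\Lambda'(|z|)\le|f'(z)|\le A_\lambda'(|z|).$$
\end{theorem}

Let $\Omega=f(\Delta)$. Since $\sigma_\Omega(f(z))=\frac12(1-|z|^2)|f'(z)|$ and $(1-z^2)A_c'=1-c^2A_c^2$, the theorem gives
\begin{gather}
\{|w|<1/\Lambda\}\subset\Omega\subset\{|w|<1/\lambda\},\label{disks}\\
\tfrac12(1-\Lambda^2|w|^2)\le\sigma_\Omega(w)\le\tfrac12(1-\lambda^2|w|^2)\qquad(w\in\Omega).\label{sigma}
\end{gather}

The Poincar\'e--Epstein surface of $f$ is a surface in $\Hs$ parametrized by $\Delta$. Its construction commutes with M\"obius transformations. We use the following properties.

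\begin{theorem}[{Epstein \cite{Ep}, see \cite[Section 5]{BT}}]\label{epstein}
Let $\|Sf\|_\infty<1/2$. The normal geodesics of the Poincar\'e--Epstein surface foliate $\Hs$, and the signed distance $t$ to the surface, increasing toward $\Omega$, is smooth. Along the normal geodesic ending at $f(z)$, the level sets of $t$ have principal curvatures
$$\tanh\left(t-\tfrac12\log(1\pm2\|Sf(z)\|)\right).$$
If $f(z)=z+O(z^3)$, the normal geodesic ending at $f(0)$ is $t\mapsto(0,e^{-t})$ in the upper half-space model.
\end{theorem}

\subsection{A moving frame along a transversal}\label{frame}

To bound $\|\beta\|_L$ it suffices to bound the measure $\theta$ of a closed transverse geodesic arc $\alpha$ of length $L_0\in[0,L]$ whose endpoints lie on leaves. View $\Hp$ as the upper half-plane, with $\alpha(s)=ie^s$ for $0\le s\le L_0$. Let $K$ be the closed set of those $s$ for which $\alpha(s)$ lies on a leaf. Call this leaf $\ell_s$, and call its endpoints $p(s)<0<q(s)$. Then $|p|q=e^{2s}$, and both $|p|$ and $q$ are nondecreasing.

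We extend the family $\ell_s$ across each gap $(s_0,s_1)$ of $K$, keeping $|p|q=e^{2s}$. First hold $p=p(s_0)$ until $q$ reaches $q(s_1)$. Then hold $q=q(s_1)$. At each stage the fixed endpoint is an ideal point of the flat piece containing $\alpha(s)$.

The function $\omega=\frac12\log(q/|p|)$ is $1$-Lipschitz, because $s\pm\omega$ are nondecreasing. Let $v$ be the unit vector at $\alpha(s)$ pointing to $q(s)$, and let $n$ be the unit normal to $\ell_s$ on the side of increasing $s$. The angle $\psi$ between $\alpha'$ and $v$ satisfies $\cos\psi=\tanh\omega$. Therefore $\psi'=-\omega'\sech\omega$ and $\nabla_{\alpha'}n=\psi'v$. In particular $|\psi'|\le1$, and in a gap the vector $\psi'v$ points toward the fixed endpoint.

To handle atoms we parametrize by length plus bending. Put $u_1=L_0+\theta$. Let $s(u)$ and $\xi(u)$ be the nondecreasing functions on $[0,u_1]$ that vanish at $0$, satisfy $s+\xi=u$, and for which $s$ pushes $d\xi$ forward to the transverse measure. Both are $1$-Lipschitz. A dot will denote $d/du$.

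Let $R_s$ be the unit infinitesimal rotation of $\Hs$ about $\ell_s$, in the direction of the bending, and solve
$$P^{-1}\dot P=\dot\xi\,R_{s(u)}$$
in ${\rm PSL}(2,\CC)$. The solution is the limit of the ordered products of rotations that define the bending cocycle \cite[Chapter 3]{EM}. So, for the appropriate initial value, $P(u)$ agrees with the pleated plane on the leaf or flat piece through $\alpha(s(u))$. It carries the upper half-plane to the image of a maximal disk $U_u$, and these disks vary continuously with $u$.

Push $v$ and $n$ forward by $P(u)$, and let $\nu$ be the outward unit normal of the corresponding support plane. This gives a Lipschitz orthonormal frame along a path $x(u)$ in $\Hs$ of speed $\dot s$. Almost everywhere, its covariant derivatives satisfy
\begin{equation}\label{structure}
\dot n=\dot\psi\,v-\dot\xi\,\nu,\qquad\dot\nu=\dot\xi\,n,\qquad|\dot\psi|\le\dot s.
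\end{equation}
Wherever $\dot\psi\ne0$, the vector $\dot\psi\,v$ points to an ideal point of the pleated plane. We saw this above for the gaps, and for $s(u)\in K$ it is true of both $v$ and $-v$.

\section{Schwarzian bound on tilt}

In this section and the next we assume $\|Sf\|_\infty<k<1/2$. All our bounds are continuous in $k$, so the strict inequality costs nothing.

Let $H(\gamma)$ be the convex hull of $\gamma=\partial\Omega$. Let $C_+$ be its boundary component facing $\Omega$ and let $C_-$ be the other one. Their bending laminations are $\beta_+=\beta_f$ and $\beta_-=\beta_g$. Set
$$N_\pm=\pm\nabla t,\qquad d_+=\log\Lambda-t,\qquad d_-=t-\log\lambda,$$
so that $d_++d_-=r$. The \emph{tilt} of a support plane of $C_\pm$ at $x$ is the angle $\vartheta$ between its outward normal and $N_\pm(x)$.

\begin{lemma}\label{basic}
Let $x\in H(\gamma)$.
\begin{enumerate}
\item[(a)] At $x$ we have $d_\pm>0$, and the operator norm of $\nabla N_\pm$ is at most $\tanh\max(d_+,d_-)\le2k$.
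\item[(b)] If a unit vector $v$ at $x$ points to a point of $\gamma$, then $\langle N_\pm,v\rangle\le\tanh d_\pm$.
\item[(c)] If $x\in C_\pm$, then every support plane at $x$ has $\vartheta<\pi/2$ and $\sin\vartheta\le\tanh d_\mp$.
\item[(d)] If $x\in C_+$, then $t(x)\ge0$.
\end{enumerate}
\end{lemma}

{\bf Proof:} Compose $f$ with M\"obius transformations on both sides so that $f(z)=z+O(z^3)$ and $x=(0,e^{-t})$. Then $N_+(x)$ points straight down. Applying \eqref{disks} with a slightly smaller $k$ shows that $\gamma\subset\{1/\Lambda<|w|<1/\lambda\}$. So the hull lies strictly between the two corresponding hemispheres, and $d_\pm>0$. By Theorem \ref{epstein} the principal curvatures at $x$ lie in $[-\tanh d_+,\tanh d_-]$. This proves (a).

The unit vector pointing from $x$ to $w\in\CC$ has $\langle N_+,v\rangle=-\tanh(t+\log|w|)$. This proves (b).

A support plane at $x$ does not contain $0\in\Omega$ in its ideal boundary unless it is vertical. A vertical plane is impossible, since by \eqref{disks} the curve $\gamma$ has points on both sides of every line through $0$. So the plane is the hemisphere over a bounded disk $D\ni0$. This disk has radius $e^{-t}\sec\vartheta$, and its center has modulus $e^{-t}\tan\vartheta$, with $\vartheta<\pi/2$. The largest and smallest moduli on $\partial D$ are
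$$e^{-t}\tan(\pi/4\pm\vartheta/2).$$
For $C_+$ we have $D\subset\Omega$, and for $C_-$ we have $\Omega\subset D$. In either case \eqref{disks} gives $\tan(\pi/4+\vartheta/2)\le e^{d_\mp}$, which is (c).

Finally, if $D\subset\Omega$, then $\sigma_D\le\sigma_\Omega\le1/2$ by \eqref{sigma}. So $D$ has radius at most $1$, and (d) follows. \eproof

Part (c) uses only the thickness of the hull. To get the sharp bound we also use the curvature equation.

\begin{theorem}\label{tilt}
Every support plane of $C_\pm$ has tilt at most $\vartheta_\pm$, where
$$\vartheta_+=\tfrac\pi2(\Lambda-1),\qquad\vartheta_-=\tfrac\pi2(1-\lambda).$$
\end{theorem}

{\bf Proof:} We keep the normalization and the disk $D$ from the previous proof. For $U\subset\CC$ write $U^+=U\cap\{\Im w>0\}$.

We first claim that there is no pair of bounded domains $U,V$ containing $0$ with all of the following properties:
\begin{enumerate}
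\item[(i)] $\overline{U^+}\subset V$;
\item[(ii)] $\sigma_U\le\sigma_V$ on $U\cap\R$;
\item[(iii)] $\sigma_U$ and $\sigma_V$ have the same value and gradient at $0$.
\end{enumerate}
Suppose there were, and consider $h=\log(\sigma_V/\sigma_U)$ on $U^+$. It satisfies
$$\nabla^2h=\sigma_U^{-2}(1-e^{-2h}).$$
It is nonnegative on $U\cap\R$, and by (i) it tends to $+\infty$ at all other boundary points of $U^+$. At a negative interior minimum we would have $\nabla^2h<0$, which is impossible. Hence $h\ge0$. The equation has the form $\nabla^2h=ch$ with $c\ge0$ continuous on $U^+\cup(U\cap\R)$. By the strong maximum principle and Hopf's boundary lemma, (iii) forces $h\equiv0$ on the component of $U^+$ adjacent to $0$. But $h$ is unbounded on that component. This proves the claim.

The domains $\Omega$ and $W_c$ are images of maps of the form $z+O(z^3)$. Each therefore has $\sigma=\frac12+O(|w|^2)$, so (iii) holds for any two of them.

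Suppose that $x\in C_+$ and $\vartheta>\vartheta_+$. Conjugate $f$ by a rotation so that $D$ has center $ie^{-t}\tan\vartheta$. Then $D^+$ is a circular segment with vertices $\pm e^{-t}$ and angle $\pi/2+\vartheta$. The segment $W_\Lambda^+$ has vertices $\pm1/\Lambda$ and the smaller angle $\pi\Lambda/2$. Thus $\Lambda e^{-t}W_\Lambda^+\subset D$. Since $\Lambda e^{-t}>1$ and $D$ is a disk containing $0$, we get $\overline{W_\Lambda^+}\subset D\subset\Omega$. By \eqref{sigma}, the pair $(U,V)=(W_\Lambda,\Omega)$ contradicts the claim.

Suppose that $x\in C_-$ and $\vartheta>\vartheta_-$. This time rotate so that $D$ has center $-ie^{-t}\tan\vartheta$. Then $D^+$ has vertices $\pm e^{-t}$ and angle $\pi/2-\vartheta<\pi\lambda/2$, so $D^+\subset\lambda e^{-t}W_\lambda$. Since $\lambda e^{-t}<1$ and $W_\lambda$ is convex, we get $\overline{\Omega^+}\subset\overline{D^+}\subset W_\lambda$. By \eqref{sigma}, the pair $(U,V)=(\Omega,W_\lambda)$ contradicts the claim. \eproof

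\section{Bounding bending by tilt}

{\bf Proof of Theorem \ref{main}, inequalities \eqref{top} and \eqref{bottom}:} Take the frame of Section \ref{frame} along an arc in $C_\pm$, and let $N=N_\pm$. Write
$$N=\sin\epsilon\;v+\cos\epsilon\,(\cos\Psi\;\nu-\sin\Psi\;n),\qquad\epsilon,\Psi\in(-\pi/2,\pi/2).$$
Then $\cos\vartheta=\cos\epsilon\cos\Psi$. So $|\epsilon|,|\Psi|\le\vartheta\le\vartheta_\pm$, and $\epsilon$ and $\Psi$ are Lipschitz functions of $u$. By \eqref{structure},
\begin{align*}
\tfrac d{du}\langle N,n\rangle&=\langle\nabla_{\dot x}N,n\rangle+\dot\psi\sin\epsilon-\dot\xi\cos\epsilon\cos\Psi,\\
\tfrac d{du}\langle N,\nu\rangle&=\langle\nabla_{\dot x}N,\nu\rangle-\dot\xi\cos\epsilon\sin\Psi.
\end{align*}
Multiply the first line by $\cos\Psi$, multiply the second by $\sin\Psi$, and add. The left side becomes $-\dot\Psi\cos\epsilon$. Hence
\begin{equation}\label{key}
\dot\xi=\dot\Psi+Z,\qquad Z=\frac{\langle\nabla_{\dot x}N,\ \cos\Psi\;n+\sin\Psi\;\nu\rangle+\dot\psi\sin\epsilon\cos\Psi}{\cos\epsilon}.
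\end{equation}
To bound $Z$, put $m=\min(d_+,d_-)$ and $M=\max(d_+,d_-)$.

{\bf Case 1, $\dot\psi\sin\epsilon>0$:} The vector $\dot\psi\,v$ points to a point of $\gamma$ and has positive inner product with $N$. So $|\sin\epsilon|\le\tanh d_\pm$ by Lemma \ref{basic}(b). Also $|\sin\epsilon|\le\sin\vartheta\le\tanh d_\mp$ by Lemma \ref{basic}(c). Thus $|\sin\epsilon|\le\tanh m$, and Lemma \ref{basic}(a) gives
$$Z\le(\tanh M+\tanh m)\cosh m\;\dot s=\frac{\sinh r}{\cosh M}\,\dot s.$$
On $C_-$ we simply use $Z\le\dot s\sinh r$. On $C_+$, Lemma \ref{basic}(d) gives $M\ge d_-\ge-\log\lambda$. So $\cosh M\ge(1-k)/\lambda$, and $Z\le2k\dot s/((1-k)\Lambda)$.

{\bf Case 2, $\dot\psi\sin\epsilon\le0$:} Now $Z\le2k\dot s/\cos\vartheta$. On $C_-$, Lemma \ref{basic}(c) gives $\cos\vartheta\ge\sech r$, so again $Z\le\dot s\sinh r$. On $C_+$, put $h=\Lambda-1$. By Theorem \ref{tilt},
$$\cos\vartheta\ge1-\tfrac{\pi^2}8h^2\ge1-\tfrac32h^2-\tfrac12h^3=(1-k)\Lambda.$$
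So again $Z\le2k\dot s/((1-k)\Lambda)$.

Integrating \eqref{key} now gives
$$\theta\le2\vartheta_++\frac{2kL}{(1-k)\Lambda}\quad\text{on }C_+,\qquad\theta\le2\vartheta_-+L\sinh r\quad\text{on }C_-.$$
These are \eqref{top} and \eqref{bottom}. \eproof

\subsection{Short arcs and comparison with $B_L$}\label{compare}

For $k$ near $1/2$ and short arcs, the following is better than \eqref{bottom}.

\begin{lemma}\label{short}
If $\vartheta_\pm+kL<\pi/2$ and $\cosh(L/2)\sin(\vartheta_\pm+kL)<1$, then
$$\|\beta_\pm\|_L\le2\sin^{-1}\left(\cosh(L/2)\sin(\vartheta_\pm+kL)\right).$$
\end{lemma}

{\bf Proof:} Take support planes of $C_\pm$ with outward normals $\nu_0,\nu_1$ at points $x_0,x_1$ a distance $d\le L$ apart in $\Hs$. The segment $[x_0,x_1]$ lies in $H(\gamma)$. By Lemma \ref{basic}(a), the field $N_\pm$ turns by at most $2kL$ along it. So the angle $\phi$ between $\nu_0$ and the parallel transport of $\nu_1$ is at most $2\vartheta_\pm+2kL$.

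Let $c_i$ be the component of $\nu_i$ along the segment. By convexity $c_0\le0\le c_1$, so $|c_0c_1|\le\frac14(c_1-c_0)^2\le\sin^2(\phi/2)$. In the hyperboloid model,
$$\langle\nu_0,\nu_1\rangle=\cos\phi+(\cosh d-1)c_0c_1.$$
It follows that
$$0\le1-\langle\nu_0,\nu_1\rangle\le2\cosh^2(L/2)\sin^2(\vartheta_\pm+kL)<2.$$
Thus any two support planes along an arc of length $L$ meet, and their exterior angle is at most the stated bound. When all support planes along an arc meet, the measure of the arc is at most the exterior angle between those at its ends (see \cite{EM} and \cite[Section 3.1]{BT}). \eproof

We now verify the comparison made in Section 2. Let $0<k\le\frac12\sech(L)$ and $c=\sqrt{1-4k^2}$. We have $B_0=2\sin^{-1}(2k)$ and $\sin B_0=4kc$. On the first branch, $B_L\le\pi/2$ and $\partial_LB_L=\sin B_L$. On the second branch, $\partial_LB_L=\sin B_0\cosh L/\sin B_L$. So $\partial_LB_L\ge\sin B_0$ always, and $\partial_LB_L\ge1$ if $B_0\ge\pi/2$. Put
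$$\eta=\cos^{-1}(2k)=2\sin^{-1}(\lambda/\sqrt2).$$
This is a strictly convex function of $\lambda\in[0,1]$, so $\eta<\frac\pi2\lambda$. Hence $B_0>2\vartheta_-\ge2\vartheta_+$.

{\bf Case 1, $k\le1/\sqrt8$:} Here $c^2\ge1/2$, so $\sin B_0\ge2k/c=\sinh r$. The coefficients of $L$ in \eqref{top} and \eqref{bottom} are at most $\sinh r$. So both bounds are less than $B_L$.

{\bf Case 2, $k\ge1/\sqrt8$:} Here $L\le\sinh L\le c/(2k)\le1$ and $B_L\ge B_0+L$. The difference $B_0-2\vartheta_+$ increases with $k$ and exceeds $0.6$ at $k=1/\sqrt8$. The coefficient of $L$ in \eqref{top} is at most $\sqrt2$. So \eqref{top} is less than $B_L$.

For $\beta_g$, put $m=\tanh(L/2)$. The second branch of $B_L$ can be rewritten as
$$\sin(B_L/2)=\cosh(L/2)\sqrt{1-(c-2km)^2},$$
and $\eta\ge c>2km$. Convexity of $\eta$ gives $\eta<1.46\lambda$ in this range of $k$. Also
$$kL-2km\le kL^3/12\le c/24<0.06\lambda.$$
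Therefore $\frac\pi2\lambda-kL>\eta-2km>0$, and so $\sin(\frac\pi2\lambda-kL)>c-2km$. Since $\vartheta_-+kL=\frac\pi2-(\frac\pi2\lambda-kL)$, we conclude that
$$\cosh(L/2)\sin(\vartheta_-+kL)<\sin(B_L/2).$$
Thus Lemma \ref{short} applies, and its bound is less than $B_L$.

\section{Bounding bending by the Thurston metric}

Now $f$ is any locally univalent map with $\|Sf\|_\infty\le k$. We use the notation of Section \ref{frame} and write $d_\Delta$ for hyperbolic distance in $\Delta$. Extend $\xi$ continuously to $I=(-\pi/2,u_1+\pi/2)$ by giving it slope $1$ outside $[0,u_1]$.

Call $u\in[0,u_1]$ a \emph{leaf parameter} if $s(u)\in K$. The function $\xi$ is locally constant at all other points of $[0,u_1]$. It therefore takes each value in $[0,\theta]$ at some leaf parameter.

\begin{lemma}\label{chart}
There are functions $a_1,a_2\ge0$ on $I$, each bounded and of integral at most $\sinh(L/2)$, and a locally Lipschitz map $F:I\times\R\to\Delta$ with the following properties.
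\begin{enumerate}
\item[(a)] The function $J(u,y)=\dot\xi+a_1e^{-y}+a_2e^y$ is locally bounded away from zero, and $F_u=-iJF_y$ almost everywhere.
\item[(b)] For leaf parameters $u,u'$ and all $y,y'$,
\begin{align*}
\Lambda\,d_\Delta(F(u,y),F(u',y'))&\ge|\xi(u)-\xi(u')|,\\
\Lambda\,d_\Delta(F(u,y),F(u,y'))&\ge|y-y'|.
\end{align*}
\end{enumerate}
\end{lemma}

{\bf Proof:} Choose a Lipschitz path $G(u)$ in ${\rm SL}(2,\R)$ taking $0,\infty$ to $q(s(u)),p(s(u))$. After multiplying on the right by a suitable path of diagonal matrices, we may assume that
$$G^{-1}\dot G=\begin{pmatrix}0&a_1\\a_2&0\end{pmatrix}.$$
As a vector field this is $(a_1-a_2z^2)\partial_z$. Since $q$ and $|p|$ are nondecreasing, $a_1,a_2\ge0$. Since $|p|q=e^{2s}$, the sum $a_1+a_2$ is at least a positive constant times $\dot s$.

The differential equation shows that $(g_{ij})=G(0)^{-1}G(u)$ has nonnegative entries and diagonal entries at least $1$. So at $u=u_1$ we have $g_{12}\ge\int a_1$ and $g_{21}\ge\int a_2$. The distance $d\le L$ between $\ell_0$ and $\ell_{L_0}$ satisfies $\cosh d=1+2g_{12}g_{21}$. Hence
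$$\int a_1\cdot\int a_2\le\sinh^2(L/2).$$
Multiplying $G$ on the right by a constant diagonal matrix scales $a_1$ and $a_2$ by reciprocal factors. We can therefore make both integrals at most $\sinh(L/2)$.

Let $M=PG$. Rotation about the geodesic $(0,\infty)$ in the direction of bending is generated by $-iz\partial_z$, so
\begin{equation}\label{ode}
M^{-1}\dot M=(a_1-i\dot\xi z-a_2z^2)\,\partial_z.
\end{equation}
Extend $M$ to $I$ by this equation, with $a_1=a_2=0$ outside $[0,u_1]$. Put $U_u=U_0$ for $u<0$ and $U_u=U_{u_1}$ for $u>u_1$. Then $M(u)(ie^y)\in f(U_u)$ for all $u\in I$, and we define
$$F(u,y)=(f|_{U_u})^{-1}\big(M(u)(ie^y)\big).$$
For nearby values of $u$ these inverse branches agree on their common domain. So $F$ is locally the composition of $M(u)(ie^y)$ with a single holomorphic map. At $z=ie^y$ the field \eqref{ode} equals $e^yJ$, while $\partial z/\partial y=ie^y$. This proves (a).

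If $u$ is a leaf parameter, then $F(u,\cdot)$ lies in the stratum of $U_u$, and $\kappa\circ F(u,\cdot)$ parametrizes $\ell_{s(u)}$ by arc length. So (b) follows from the two properties of the Thurston metric and Theorem \ref{anderson}. \eproof

\begin{lemma}\label{energy}
Let $R\subset I\times\R$ be a product of open intervals. Let $\varphi$ be a locally Lipschitz function on $R$ that tends to $0$ outside compact subsets of $R$ and equals $1$ on a segment $[z_0,z_1]$. Then
$$\mathcal D(\varphi):=\iint_R\left(\frac{\varphi_u^2}J+J\varphi_y^2\right)du\,dy\ \ge\ \frac4\pi\,d_\Delta(F(z_0),F(z_1)).$$
\end{lemma}

{\bf Proof:} The metric $J^2du^2+dy^2$ has locally bounded dilatation. By the measurable Riemann mapping theorem it makes $R$ a simply connected Riemann surface, with Dirichlet integral $\mathcal D$. By Lemma \ref{chart}(a), $F$ is a nonconstant holomorphic map from this surface to $\Delta$, so the surface is hyperbolic.

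Identify it with the strip $|\Im\zeta|<\pi/2$ so that $z_0=0$ and $z_1=d>0$. Then $d$ is the hyperbolic distance between the two points, and $d\ge d_\Delta(F(z_0),F(z_1))$ by the Schwarz lemma. Each vertical crosscut over $(0,d)$ has length $\pi$, and along it $\varphi$ goes from $0$ to $1$ and back to $0$. By the Cauchy--Schwarz inequality, $\int|\nabla\varphi|^2\ge4/\pi$ on almost every such crosscut. Now integrate over $(0,d)$. \eproof

{\bf Proof of Theorem \ref{main}, inequality \eqref{all}:} Put
$$T_0=\tfrac\pi2\Lambda,\qquad A=e^{T_0}\sinh(L/2),\qquad C=3(T_0+2)^2,$$
and suppose that $\theta>A+C$. Let $\delta=C/(A+C)<1$, $T=T_0+\delta$ and $c=T+\sqrt2$. Then $2c<3cT\le C<\theta$.

Choose $\tau>0$ with $\tau\coth\tau=T$, and put $m=\cosh\tau$. Then
$$\int_0^\infty\frac{m\,dy}{m+\cosh y}=T.$$
Since $T-\tau=2\tau/(e^{2\tau}-1)\ge e^{-2\tau}\ge\log(1+e^{-2\tau})$, we have $2m\le e^T$. Therefore
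$$2m\sinh(L/2)\le e^\delta A\le\frac A{1-\delta}=A+C<\theta.$$
By Lemma \ref{chart} it follows that
\begin{equation}\label{width}
\int_0^{u_1}J\,du\le\theta+2\sinh(L/2)\cosh y\le\theta\,\frac{m+\cosh y}m.
\end{equation}

On $R=(0,u_1)\times\R$ define
$$\chi(y)=\frac1T\int_{|y|}^\infty\frac{m\,dx}{m+\cosh x},\qquad\varphi=\min\left\{\chi(y),\ \frac\xi c,\ \frac{\theta-\xi}c\right\}.$$
By \eqref{width}, $\iint J\varphi_y^2\le2\theta/T$. Outside the set $\{\min(\xi,\theta-\xi)<c\chi\}$ we have $\varphi_u=0$ almost everywhere. On that set $\varphi_u^2/J\le\dot\xi/c^2$, because $J\ge\dot\xi$. Hence $\iint\varphi_u^2/J\le\frac2c\int_\R\chi\,dy$. Using $T|\chi'|\le\min(1,e^{T-|y|})$, we find
$$\int_\R\chi\,dy=2\int_0^\infty y|\chi'|\,dy\le\frac{T^2+2T+2}T\le\frac{c^2}T.$$
Altogether $\mathcal D(\varphi)\le2(\theta+c)/T$.

On the other hand, $\varphi=1$ on the segment of $\{y=0\}$ that joins leaf parameters with $\xi=c$ and $\xi=\theta-c$. Lemmas \ref{chart}(b) and \ref{energy} give $\mathcal D(\varphi)\ge2(\theta-2c)/T_0$. Comparing the two estimates,
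$$\theta\delta=\theta(T-T_0)\le c(2T+T_0)\le3cT\le C.$$
So $\theta\le C/\delta=A+C$, a contradiction. \eproof

For very short arcs it is better to place the segment along a leaf.

\begin{lemma}\label{vertical}
Let $\Theta=\pi+\theta$, and define $T>0$ by $2\sinh(L/2)\sinh T=\pi$. Then
$$\Theta\le\pi\Lambda+\frac{\Theta^2+2\pi\Lambda}{2T}.$$
\end{lemma}

{\bf Proof:} We may assume $2T>\Theta$, since otherwise the inequality is trivial. On $R=I\times(-T,T)$ let
$$\varphi=\frac2\Theta\min\left\{\xi+\frac\pi2,\ \theta+\frac\pi2-\xi,\ T-|y|\right\}.$$
Since $\dot\xi\le J$,
$$\mathcal D(\varphi)\le\frac4{\Theta^2}\iint_RJ\le\frac4{\Theta^2}(2T\Theta+2\pi)\le\frac{8(T+1)}\Theta.$$
At a leaf parameter with $\xi=\theta/2$, we have $\varphi=1$ for $|y|\le T-\Theta/2$. So $\mathcal D(\varphi)\ge4(2T-\Theta)/(\pi\Lambda)$ by Lemmas \ref{chart}(b) and \ref{energy}. Thus $\Theta(2T-\Theta)\le2\pi\Lambda(T+1)$, which is the claim. \eproof

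\section{Sharpness}

We use two families of examples.

{\bf One leaf.} Bending along a single leaf of weight $\pi(\Lambda-1)$ corresponds to the map $z^\Lambda$ on the upper half-plane. Its Schwarzian norm is $(\Lambda^2-1)/2=k$, so $E_L(k)\ge\pi(\Lambda-1)$. For $\Lambda\le2$ this is the example considered in \cite{BT}. Similarly, the complement of $W_\lambda$ has a single leaf of weight $\pi(1-\lambda)$. So the constant terms in both \eqref{top} and \eqref{bottom} are optimal.

{\bf Uniform bending.} Foliate $\Hp$ by the geodesics perpendicular to a fixed geodesic. Let the transverse measure be $b\,ds$, where $s$ is arc length on the fixed geodesic and $b=b(k)$. This lamination has $\|\beta\|_L=bL$.

We compute the Schwarzian of the associated map. Using $s$ as the parameter in \eqref{ode}, the developing map is $M(s)(ie^y)$, where $M$ is the flow of $\frac12(1-2ibz-z^2)\partial_z$. Here $J=b+\cosh y$. So
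$$\zeta=s+i\int_0^y\frac{dx}{b+\cosh x}$$
is a conformal coordinate. It ranges over a strip of height $h=2\cos^{-1}(b)/\sqrt{1-b^2}$, continued analytically to $b\ge1$. In this coordinate the developing map solves $w'=\frac12(1-2ibw-w^2)$, so its Schwarzian is $-\frac12(1-b^2)$. Substituting $\zeta=\frac h\pi\log\frac{1+z}{1-z}$ gives a map $f$ of $\Delta$ with
$$Sf=\frac{2\left(1-(1-b^2)h^2/\pi^2\right)}{(1-z^2)^2}=\frac{4k}{(1-z^2)^2}.$$
Thus $\|Sf\|_\infty=k$ and $E_L(k)\ge b(k)L$. For $k<1/2$ this map is equivalent to $A_\lambda$. For $k>1/2$ it is Hille's example \cite{Hil}.

\medskip
{\bf Proof of Theorem \ref{sharp}:} The examples give the lower bound.

(a) Let $x=\lambda^2\in(0,1)$. The product formula for the cosine gives
$$b(k)=(1-x)\prod_{j\ge1}\left(1-\frac x{(2j+1)^2}\right)\ge2k\left(1-\frac x4\right).$$
Also $\sqrt2(1-k)\Lambda=(1+x)\sqrt{1-x/2}$. By \eqref{top}, it suffices to show that
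$$(1-x/4)(1+x)\sqrt{1-x/2}\ge1.$$
This holds at $x=0$ and at $x=1$, and the left side is log-concave.

(b) By \eqref{all}, the quantity $\Theta$ in Lemma \ref{vertical} is bounded in terms of $k$ when $L\le1$. As $L\to0$ we have $T\to\infty$. Hence $\limsup_{L\to0}E_L(k)\le\pi\Lambda-\pi$.

(c) Covering an arc by $j$ shorter arcs gives $E_L\le jE_{L/j}$. As $k\to\infty$ we have $b(k)\sim\frac12e^{\pi\Lambda/2}$. So \eqref{all} gives
$$\limsup_{k\to\infty}\frac{E_L(k)}{b(k)}\le2j\sinh\left(\frac L{2j}\right).$$
Now let $j\to\infty$.

(d) For $k<1/2$ this follows from (a), since $\pi(\Lambda-1)\le\pi k$ and $b(k)\ge\frac32k$. For $k\ge1/2$ we have $E_L\le\lceil L\rceil E_1\le2LE_1$. The ratio of the right side of \eqref{all} at $L=1$ to $b(k)$ is continuous on $[1/2,\infty)$ and has a finite limit, so it is bounded. \eproof

\section{Teichm\"uller distance}

We normalize the Teichm\"uller distance as half the logarithm of the extremal dilatation. The following classical bound takes the place of the Lipschitz estimate used in \cite{BT}.

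\begin{theorem}[{K\"uhnau, Lehto, see \cite[Section II.3]{Leh}}]
If a univalent map $f$ of $\Delta$ has a quasiconformal extension to $\hat\CC$ with Beltrami coefficient $\mu$, then $\|Sf\|_\infty\le\frac32\|\mu\|_\infty$.
\end{theorem}

{\bf Proof of Corollary \ref{teich}:} Let $f$ uniformize either component of the domain of discontinuity of $Q(X,\overline Y)$. Lifting the Teichm\"uller map between $X$ and $Y$ gives a quasiconformal extension of $f$ with $\|\mu\|_\infty=\delta$. So $\|Sf\|_\infty\le\frac32\delta<\frac12$. Apply \eqref{top} to each component with $k=\frac32\delta$. \eproof

\end{document}
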